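\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\veh}{\hat\varepsilon}

\begin{document}
\title{Type II Quenching for the Parabolic MEMS Model}
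\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the MEMS problem
\[
u_t=\Delta u-u^{-2}\quad\text{in }\cB\times(0,T),\qquad u|_{\partial\cB}=1,
\]
on the unit ball $\cB\subset\R^n$ has Type II quenching solutions in every dimension $n\ge3$. They are nonradial, quench at the origin alone, and satisfy
\[
\min u(\cdot,t)\sim C(T-t)^{\nu},
\]
where $\nu$ ranges over a dense subset of $(\frac13,\frac23)$. The analogous statement holds for every nonlinearity $u^{-p}$ with $p\ge1$, and in the plane for the permittivity $X_1^2$. We determine the asymptotics in a full neighbourhood of the singularity, including the final profile. In each cross-section close to the singular one, the solution almost touches down and then rebounds, and these near misses accumulate at the quenching point. The proof combines an expansion to high order with a spectral argument and a barrier.
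\end{abstract}

\maketitle

\section{Introduction}

\subsection{The MEMS Model}
In an electrostatic micro-device, a voltage pulls an elastic membrane towards a fixed plate. The simplest model for the gap $u$ between them is the case $p=2$ of
\begin{equation}\label{mems}
\begin{cases}
u_t=\Delta u-f(X)\,u^{-p}&\text{in }\cB\times(0,T),\\
u=1&\text{on }\partial\cB\times(0,T),\\
u(\cdot,0)=u_0,\quad 0<u_0\le1.
\end{cases}
\end{equation}
Here $\cB$ is the unit ball of $\R^n$ and $f\ge0$ is the permittivity profile; see \cite{EGG,GPW}. The solution \emph{quenches} at time $T$ if its minimum tends to zero as $t\to T$. For $f\equiv1$, quenching is of \emph{Type I} if
\[
\liminf_{t\to T}\,(T-t)^{-\frac1{p+1}}\min u(\cdot,t)>0,
\]
and of \emph{Type II} otherwise.

Type I estimates are classical in one dimension or under monotonicity assumptions \cite{FH,FK}. Radial Type I profiles were described in \cite{FG,MZ1,DZ}. For general solutions, Wang and Yi \cite{WY} proved the optimal H\"older estimate, which gives no lower bound on $\min u$. Liao and Nguyen \cite{LN}, following Merle and Zaag \cite{MZ3}, constructed a Type I solution in the disc with a cross-shaped profile. They raised the question whether the model also has Type II singularities. We know of no earlier Type II example for \eqref{mems} with $p\ge1$, in any dimension. We construct such solutions here.

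\subsection{Main Theorem}

\begin{theorem}[Short form]\label{rough}
(a) Let $n\ge3$, $p\ge1$ and $f\equiv1$. For each $\nu$ in a dense subset of $(\frac1{p+1},\frac2{p+1})$ there is a smooth $u_0$ such that the solution of \eqref{mems} quenches at a finite time $T$, only at the origin, and
\begin{equation}\label{rate}
\min u(\cdot,t)\sim C(T-t)^\nu\quad\text{as }t\to T,\qquad C>0.
\end{equation}
In particular, the quenching is of Type II.

(b) Let $n=2$, $p=2$ and $f(X)=X_1^2$, so that the self-similar rate is $(T-t)^{2/3}$. Then the same conclusion holds for each $\nu$ in a dense subset of $(\frac23,\frac43)$.
\end{theorem}

Both parts follow from one statement. Write $X=(x,z)\in\R^d\times\R^{n-d}$ with $1\le d<n$. Let $p\ge1$ and $f=|x|^a$, where $a\ge0$ is an even integer. Set
\[
\alpha=\frac{2+a}{p+1},\qquad \theta=\alpha(\alpha+d-2).
\]
Throughout the paper we assume
\begin{equation}\label{H}
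4p\theta>(d-2)^2 .
\end{equation}
This holds for $(d,a)=(2,0)$, which gives (a), and for $(d,a,p)=(1,2,2)$, which gives (b). The \emph{cross-section equation}
\begin{equation}\label{slice}
F_\tau=\Delta_xF-fF^{-p},\qquad x\in\R^d,
\end{equation}
is invariant under the scaling $F\mapsto F_\ell$, where
\[
F_\ell(x,\tau)=\ell^\alpha F(x/\ell,\tau/\ell^2).
\]
In Section \ref{s2} we construct a number $\mu>1$ and a smooth solution $U$ of \eqref{slice}, defined for all $\tau\in\R$, such that
\[
U\asymp(1+|x|^2+|\tau|)^{\alpha/2},\qquad
U_0:=\lim_{\ell\to0}U_\ell\asymp(|x|^2+|\tau|)^{\alpha/2}.
\]
For $\tau<0$, the limit $U_0$ is a backward self-similar solution with a smooth positive profile $W$.

\begin{theorem}[Type II quenching with full asymptotics]\label{main}
Let $m\ge4$ and $N$ be even integers such that
\begin{equation}\label{b}
m<b:=N/\mu<2m-2 .
\end{equation}
There are $T,r_0,\delta>0$ and a smooth $u_0$ with $0<u_0\le1$ such that the solution of \eqref{mems} quenches at time $T$, only at the origin, and has the following properties.

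\noindent(i) (Uniform expansion) Let $\rho=(|X|^2+T-t)^{1/2}$ and $\ell=\rho^{b/2}$. For $|X|\le r_0$ and $0\le t<T$,
\[
u(X,t)=\big(1+O(\rho^\delta)\big)\,U_\ell\big(x,\;t-T+|z|^m\big).
\]
(ii) (Quenching rate) As $t\to T$,
\[
\min u(\cdot,t)\sim(\min U)\,(T-t)^{\frac{\alpha b}{2m}} .
\]
(iii) (Inner limit) Locally uniformly in $Y=(y,y')\in\R^d\times\R^{n-d}$,
\[
(T-t)^{-\alpha/2}\,u\big(Y\sqrt{T-t},t\big)\to W(y).
\]
(iv) (Final profile) The limit $u^*=\lim_{t\to T}u(\cdot,t)$ exists locally uniformly in $\cB\setminus\{0\}$, and
\[
u^*(x,z)\sim U_0(x,|z|^m)\asymp(|x|^2+|z|^m)^{\alpha/2}\quad\text{as }X\to0 .
\]
\end{theorem}

For fixed $m$, the admissible values of $b/m$ fill the interval $(1,2-\frac2m)$ with mesh $2/(m\mu)$. The exponents in (ii) are therefore dense in $(\alpha/2,\alpha)$, and Theorem \ref{rough} follows.

\begin{remark}
By (iii), the singularity looks self-similar in every region $|X|\le K\sqrt{T-t}$. The minimum lies far outside these regions, near the sphere $x=0$, $|z|=(T-t)^{1/m}$. The model for the solution there is $U$, which is not a steady state.
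\end{remark}

\begin{remark}[The plane]
The case $n=2$, $f\equiv1$, which is the setting of \cite{LN}, is not settled here. Condition \eqref{H} fails for $(d,a)=(1,0)$. In Theorem \ref{rough}(b) the membrane touches down at an interior zero of the permittivity. Guo and Souplet \cite{GS} showed that this cannot happen for the solution starting from $u_0\equiv1$.
\end{remark}

\begin{remark}[Comparison with the semilinear heat equation]
For $u_t=\Delta u+u^q$, radial Type II blowup exists above the Joseph--Lundgren exponent \cite{HV}. In a ball, it is excluded between the Sobolev and Joseph--Lundgren exponents \cite{MM}. For \eqref{mems} with $p=2$ and $f\equiv1$, the latter range corresponds to $2\le n\le7$, where the singular steady state $c|X|^{2/3}$ is unstable. Theorem \ref{rough}(a) covers $3\le n\le7$ as well as the higher dimensions.

Nonradial Type II blowup has been built from lower-dimensional \emph{steady states}: in \cite{CMR} above the Joseph--Lundgren exponent, and in \cite{dPMW,dPMWZ} for exponents that are critical in a lower dimension. Lower-dimensional \emph{self-similar} profiles were used by Merle, Rapha\"el and Szeftel \cite{MRS} to produce anisotropic Type I blowup.
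\end{remark}

\begin{remark}[Ideas taken from earlier work]
A Type II singularity with a smooth cylindrical limit, whose most singular part lies at distance $(T-t)^{1/m}$, is the picture found by Angenent and Vel\'azquez \cite{AV} for degenerate neckpinches in mean curvature flow. There the local model is a translating soliton. Our shooting argument for $W$ is of the kind used in \cite{Troy,Lepin}. For the nonlinearity $u^q$, self-similar solutions that continue past their singularity appear in \cite{GV}, and entire solutions analogous to $U$ appear in \cite{FY}. The topological argument follows \cite{BK,MZ2}.
\end{remark}

\subsection{Strategy of analysis}\

\noindent\textit{-- The rebound.} We find a backward self-similar solution $\Phi$ of \eqref{slice} whose trace at the singular time lies above the singular steady state. It has a positive unstable mode $\psi$, of relative size $|\tau|^{-\mu}$. The solution $U_\ell\approx\Phi+\ell^{2\mu}\psi$ descends to height $\ell^\alpha$ and then rises again.

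\noindent\textit{-- Modulation in $z$.} We let the cross-section at $z$ rebound at time $T-|z|^m$, with $\ell^{2\mu}\approx|z|^N$. The inequality $b>m$ makes the rebound deeper than the self-similar scale. The inequality $b<2m-2$ makes diffusion in $z$ a perturbation. Since errors are amplified by the unstable mode, this perturbation has to be removed to high order. This yields an approximate solution $\cP$.

\noindent\textit{-- Control of the perturbation.} In the region $|X|\le K\sqrt{T-t}$ we estimate $u-\cP$ by a spectral gap, after selecting finitely many parameters in the initial data. Outside this region we use one supersolution, which is valid before, during and after the rebound.

Section \ref{s2} constructs $\cP$. Section \ref{s3} sets up the bootstrap and proves Theorem \ref{main}, assuming the reduction to finite dimensions. Section \ref{s4} estimates the error and the barrier. Section \ref{s5} proves the reduction.

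\medskip
\noindent\textbf{Notations.} We write $F\lesssim G$ for $F\le CG$, and $F\asymp G$ for $F\lesssim G\lesssim F$. We set $\langle y\rangle=(1+|y|^2)^{1/2}$ and
\[
g(u)=fu^{-p},\qquad \cN(u)=u_t-\Delta u+g(u),\qquad \cN_0(F)=F_\tau-\Delta_xF+g(F).
\]
The function $g$ is convex and nonincreasing in $u$. The spaces $L^2_*$ and $H^1_*$ carry the Gaussian weight $e^{-|\cdot|^2/4}$. On $\R^d\times\R$ we put
\[
\sigma=-\tau,\qquad r=(1+|x|^2+|\tau|)^{1/2}.
\]
A function $F(x,\tau)$ has \emph{size} $w(x,\tau)$ on a set if, on that set,
\[
|\partial_x^i\partial_\tau^jF|\le C_{ij}\,w\,r^{-|i|}(1+|\tau|)^{-j}\quad\text{for all }i,j .
\]
On $\R^d$ we apply the comparison principle only to functions of polynomial growth, in ranges where $g$ is Lipschitz in $u$ uniformly in $x$.

\section{Derivation of the Type II Quenching Profile}\label{s2}

\subsection{A backward self-similar solution}
By \eqref{H}, $\theta>0$. The singular steady state of \eqref{slice} is $c_*|x|^\alpha$, where $c_*=\theta^{-1/(p+1)}$.

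\begin{lemma}\label{lW}
There is a smooth positive radial solution $W$ of
\begin{equation}\label{eqW}
\Delta W-\tfrac12y\cdot\nabla W+\tfrac\alpha2W=fW^{-p}\quad\text{in }\R^d
\end{equation}
such that $|y|^{-\alpha}W\to c_\infty\in(c_*,\infty)$ as $|y|\to\infty$, and $\alpha W-y\cdot\nabla W$ changes sign.
\end{lemma}

\begin{proof}
For $\lambda>0$, write the radial solution with $W(0)=\lambda^\alpha$ as $c_*|y|^\alpha v_\lambda(\xi)$, where $\xi=\log|y|$. Then $v=v_\lambda$ solves
\begin{equation}\label{ode}
v''+\big(\gamma_0-\tfrac12e^{2\xi}\big)v'+\theta(v-v^{-p})=0,\qquad \gamma_0=2\alpha+d-2>0 .
\end{equation}
The energy $\mathsf E=\frac12v'^2+\theta\int_1^v(s-s^{-p})\,ds$ satisfies $\mathsf E'\le e^{2\xi}\mathsf E$. Since $p\ge1$, it tends to infinity as $v\to0$ or $v\to\infty$. Hence $v$ is global and positive.

Near $\xi=-\infty$ we have $v'<0$, locally uniformly in $\lambda$. As $v\not\equiv1$, every critical point of $v$ is nondegenerate. It is a maximum with $v>1$ or a minimum with $v<1$.

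Fix $\xi_0$ with $e^{2\xi_0}>\max\{4\gamma_0,(p+1)\theta\}$. We claim that if $v$ has a local maximum at some $\xi_2>\xi_0$, then
\begin{equation}\label{slow}
v>1,\qquad 0<v'\le4\theta e^{-2\xi}v\qquad\text{on }[\xi_0,\xi_2).
\end{equation}
The function $q=v'$ solves
\[
q''+\big(\gamma_0-\tfrac12e^{2\xi}\big)q'=\big(e^{2\xi}-\theta-p\theta v^{-p-1}\big)q .
\]
If the three inequalities $v\ge1$, $q>0$, $q'>0$ hold at some point $\xi\ge\xi_0$, they hold forever after, because $q''$ would be positive at a first zero of $q'$. So they cannot hold together at any point of $[\xi_0,\xi_2)$.

The maximum at $\xi_2$ is preceded by a minimum. Thus there is $\xi_1<\xi_2$ with $v(\xi_1)=1$ and $q>0$ on $[\xi_1,\xi_2)$. If $\xi_1\ge\xi_0$, then \eqref{ode} gives $q'(\xi_1)>0$, which we have excluded. Therefore $\xi_1<\xi_0$, and $q'\le0$ on $[\xi_0,\xi_2)$. Now \eqref{ode} gives $\frac14e^{2\xi}q\le\theta v$ there, which proves \eqref{slow}.

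In particular, the number $\mathsf n(\lambda)$ of local maxima of $v_\lambda$ is finite. As $\lambda\to0$, the functions $\lambda^{-\alpha}W(\lambda\,\cdot)$ converge locally to the radial solution of $\Delta Q=fQ^{-p}$, $Q(0)=1$. So $v_\lambda(\cdot+\log\lambda)$ converges in $C^2_{\rm loc}$ to a nonconstant solution of
\[
v''+\gamma_0v'+\theta(v-v^{-p})=0 .
\]
The energy of this solution decreases, so it tends to the equilibrium $1$. The equilibrium is a focus, since $\gamma_0^2=4\theta+(d-2)^2<4(p+1)\theta$ by \eqref{H}. Hence $\mathsf n(\lambda)\to\infty$ as $\lambda\to0$.

It follows that $\mathsf n$ is not locally constant on $(0,\infty)$. Choose $\lambda_i\to\lambda_*>0$ with $\mathsf n(\lambda_i)\ne\mathsf n(\lambda_*)$. By the nondegeneracy of critical points, the last maximum of $v_{\lambda_i}$ tends to $+\infty$. Passing to the limit in \eqref{slow}, we find that $v=v_{\lambda_*}$ satisfies
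\[
v\ge1,\qquad 0\le v'\le4\theta e^{-2\xi}v\qquad\text{on }[\xi_0,\infty).
\]
As $v$ is not constant, it increases to a finite limit greater than $1$, and $v'$ takes both signs on $\R$. Finally, $\alpha W-y\cdot\nabla W=-c_*|y|^\alpha v'$.
\end{proof}

For $\tau<0$ let $y=x/\sqrt\sigma$ and $\Phi=\sigma^{\alpha/2}W(y)$. Then $\cN_0(\Phi)=0$ and $\Phi\asymp(|x|^2+\sigma)^{\alpha/2}$. Define
\[
V_0=-g'(\Phi),\qquad \cA=\partial_\tau-\Delta_x-V_0,\qquad
L=\Delta-\tfrac12y\cdot\nabla+\tfrac\alpha2+pfW^{-p-1}.
\]
We have $0\le V_0\lesssim(|x|^2+\sigma)^{-1}$. With $s=-\log\sigma$,
\begin{equation}\label{AL}
\cA\big[\sigma^{\frac\alpha2-\lambda}h(y,s)\big]=\sigma^{\frac\alpha2-\lambda-1}(\partial_s+\lambda-L)h .
\end{equation}
The operator $L$ is a bounded perturbation of the Ornstein--Uhlenbeck operator. It is therefore self-adjoint on $L^2_*(\R^d)$ with compact resolvent. Its largest eigenvalue $\mu$ is simple and has an eigenfunction $\phi>0$.

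Let $\cG^q$ be the space of smooth functions $h$ such that $\partial^i(y\cdot\nabla)^jh=O(\langle y\rangle^{q'})$ for all $i,j$ and all $q'>q$. Then $\cG^{q_1}\cG^{q_2}\subset\cG^{q_1+q_2}$. By Lemma \ref{reg}(a), $W^e\in\cG^{e\alpha}$ for every real $e$.

\begin{lemma}\label{lL}
Let $q\ge\alpha-2\lambda$.

\noindent(i) If $h$ is in the domain of $L$ and $(\lambda-L)h\in\cG^q$, then $h\in\cG^q$.

\noindent(ii) The operator $\partial_s+\lambda-L$ maps the polynomials in $s$ with coefficients in $\cG^q$ onto themselves.

\noindent(iii) We have $\mu>1$ and $\phi\lesssim\langle y\rangle^{\alpha-2}$.
\end{lemma}

\begin{proof}
(i) Let $q'>q$. For $|y|\ge r_1$ with $r_1$ large, $(\lambda-L)|y|^{q'}\ge\frac14(q'-q)|y|^{q'}$. The standard inequality $\|\,|y|\varphi\|_{L^2_*}\lesssim\|\varphi\|_{H^1_*}$ shows that, for $r_1$ large, the quadratic form of $\lambda-L$ is positive on functions supported in $\{|y|\ge r_1\}$. Testing there with $(\pm h-C|y|^{q'})_+$, for $C$ large, gives $|h|\le C|y|^{q'}$. The bounds on derivatives follow from \eqref{AL} and Lemma \ref{reg}(b) with $\varrho=1$.

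(ii) By (i), $\ker(\lambda-L)\subset\cG^q$. Split the right-hand side into a part in this kernel and an orthogonal part $F$. Integrate the first part in $s$. For the second, take the finite sum $\sum_{i\ge0}(-\partial_s)^i(\lambda-L)^{-i-1}F$, whose coefficients lie in $\cG^q$ by (i).

(iii) Since $\cA\Phi_\tau=0$, the function $\alpha W-y\cdot\nabla W$ is an eigenfunction of $L$ with eigenvalue $1$. It changes sign, so $\mu>1$. By (i), $\phi\in\cG^{\alpha-2\mu}$.
\end{proof}

The unstable mode is $\psi=\sigma^{\alpha/2-\mu}\phi(y)$. It satisfies
\begin{equation}\label{psi}
\cA\psi=0,\qquad \psi_\ell=\ell^{2\mu}\psi,\qquad
0<\psi\lesssim\sigma^{1-\mu}(|x|^2+\sigma)^{\frac\alpha2-1}\lesssim\sigma^{-\mu}\Phi .
\end{equation}

\subsection{The rebound solution}

\begin{proposition}\label{pU}
There is a smooth solution $U$ of \eqref{slice} on $\R^d\times\R$ with the following properties.

\noindent(i) $U\asymp r^\alpha$, and $U$ has size $r^\alpha$.

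\noindent(ii) For $\tau<0$ we have $\Phi\le U\le\Phi+\psi$. On $\{\tau\le-1\}$, the functions $\Phi$, $\psi$ and $\cR:=U-\Phi-\psi$ have sizes $r^\alpha$, $\sigma^{1-\mu}r^{\alpha-2}$ and $\sigma^{-2\mu}r^\alpha$, respectively.

\noindent(iii) There are $c_1,\omega>0$ such that $\underline U=c_1(|x|^2+\omega\tau)^{\alpha/2}$ satisfies $\cN_0(\underline U)\le0$ and $U-\underline U\asymp r^\alpha$ for $\tau\ge1$.

\noindent(iv) As $\ell\downarrow0$, $U_\ell$ converges locally uniformly outside $(0,0)$ to a scale invariant function $U_0\asymp(|x|^2+|\tau|)^{\alpha/2}$. For $\tau<0$ we have $U_0=\Phi$.
\end{proposition}

\begin{proof}
\emph{Negative times.} The function $\Gamma=U-\Phi$ has to solve
\begin{equation}\label{Gam}
\Gamma_\tau-\Delta\Gamma=g(\Phi)-g(\Phi+\Gamma).
\end{equation}
For $0\le\Gamma\le\psi$, the right-hand side is nonnegative. By convexity and \eqref{psi}, it lies between $V_0\Gamma-C\sigma^{-1-\mu}\psi$ and $V_0\Gamma$. Thus $\psi$ is a supersolution. For $M$ large, $(1-M\sigma^{-\mu})\psi$ is a subsolution as long as it is positive.

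The solutions of \eqref{Gam} that equal $\psi$ at time $-j$ therefore decrease, as $j\to\infty$, to a solution on $\{\tau<0\}$ with
\begin{equation}\label{Gam2}
(1-M\sigma^{-\mu})_+\,\psi\le\Gamma\le\psi .
\end{equation}
By scaling, $\Gamma_\ell$ is obtained in the same way from $\ell^{2\mu}\psi$. So $U_\ell$ is nondecreasing in $\ell$.

The function $\Gamma$ is a supersolution of the heat equation and is positive at early times. Hence $\Gamma\ge c>0$ for $|x|\le1$, $-1\le\tau<0$. The function $U$ is a subsolution of the heat equation, so $U\le e^{(\tau+1)\Delta}U(\cdot,-1)\lesssim r^\alpha$ for $\tau\ge-1$, as long as $U$ exists. Thus $U\asymp r^\alpha$ for $\tau<0$, and $U$ extends smoothly to $\tau=0$ with
\begin{equation}\label{trace}
U(x,0)\ge c_\infty|x|^\alpha+c\,\mathbf 1_{\{|x|\le1\}} .
\end{equation}

\emph{Positive times.} Let $\Sigma=|x|^2+\omega\tau+e$ with $e\ge0$, and let $\vartheta=|x|^2/\Sigma\in[0,1]$. For a constant $k>0$,
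\[
\cN_0(k\Sigma^{\alpha/2})=k\Sigma^{\frac\alpha2-1}\Big[\tfrac12\alpha\omega-\theta\vartheta-\alpha d(1-\vartheta)+k^{-p-1}\vartheta^{a/2}\Big].
\]
Fix $c_*<c_1<c_2<c_\infty$, so that $c_1^{-p-1}<\theta$. If $a\ge2$, then $\vartheta^{a/2}\le\vartheta$. If $a=0$, then $\alpha d>\theta$. In both cases there is $\omega>0$ such that the bracket is negative for all $k\ge c_1$.

By \eqref{trace}, $U(\cdot,0)\ge c_2(|x|^2+e)^{\alpha/2}$ for some $e>0$. So $U$ continues to all $\tau>0$ and stays above $c_2\Sigma^{\alpha/2}$. This proves $U\asymp r^\alpha$ and (iii).

\emph{Derivatives.} The sizes of $U$ and $\Phi$ follow from Lemma \ref{reg}(a). Next apply Lemma \ref{reg}(b) with $\varrho=r$, successively, to $\cA\psi=0$ and to
\[
\Gamma_\tau-\Delta\Gamma=-\Gamma\int_0^1g'(\Phi+s\Gamma)\,ds,\qquad
\cA\cR=-\Gamma^2\int_0^1(1-s)g''(\Phi+s\Gamma)\,ds .
\]
The required pointwise bounds are \eqref{psi} and \eqref{Gam2}. They hold on the whole backward cylinder, because negative powers of $\sigma$ are smaller at earlier times. This proves (i) and (ii).

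By comparison, $U_\ell$ is monotone in $\ell$ for all $\tau$. Together with (i) and (ii), this gives (iv).
\end{proof}

\subsection{The corrections and the profile}
From now on we translate time, so that $t\in[-T,0)$ and quenching occurs at $t=0$. Put $P(z)=|z|^m$ and
\begin{equation}\label{vars}
\begin{gathered}
\tau=-\sigma=t+P(z),\qquad \rho=(|X|^2-t)^{1/2},\qquad \ell=\rho^{b/2},\\
\zeta=\sigma/\ell^2,\qquad S=|\tau|+\ell^2,\qquad R=(|x|^2+S)^{1/2}.
\end{gathered}
\end{equation}
We always take $\rho$ small. Then $\rho^b\le S\le R^2\lesssim\rho^2$. We also set
\[
\kappa=2m-2-b\in(0,m-2),\qquad \delta=\tfrac14\min\{\kappa/2,1\}.
\]
The \emph{lift} of a function $F$ on $\R^d\times\R$ is
\[
F^\sharp(X,t)=F_\ell(x,\tau),
\]
with $\ell$ and $\tau$ as in \eqref{vars}. Thus $\Phi^\sharp=\Phi(x,\tau)$, $\psi^\sharp=\rho^N\psi(x,\tau)$ and $U^\sharp\asymp R^\alpha$.

The leading term of the profile is $U^\sharp$. The first correction removes the error that $\Delta_z$ creates when it acts on $\Phi(x,\tau)$. If $u=F(x,z,\tau)$, then
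\[
\cN(u)=\cN_0(F)-(\cD_0+\cD_1+\cD_2)F,
\]
where
\[
\cD_0=\Delta_z,\qquad \cD_1=(2\nabla P\cdot\nabla_z+\Delta P)\partial_\tau,\qquad \cD_2=|\nabla P|^2\partial_\tau^2 .
\]
For a triple $k=(k_0,k_1,k_2)$ of nonnegative integers, let $|k|=k_0+k_1+k_2$. Let $\cF_k$ be the span of the functions
\[
Q(z)\,\sigma^{\frac\alpha2+k_0-k_2}(\log\sigma)^j\,h(y),\qquad j\ge0,\quad h\in\cG^{\alpha+2k_0},
\]
where $Q$ is a homogeneous polynomial of degree
\[
\deg k=-2k_0+(m-2)k_1+(2m-2)k_2 .
\]
If $\deg k<0$, we set $\cF_k=\{0\}$. Let $\mathbf 1_0,\mathbf 1_1,\mathbf 1_2$ be the unit triples. The definitions give $\Phi\in\cF_0$ and
\[
\cD_i\cF_k\subset\sigma^{-1}\cF_{k+\mathbf 1_i},\qquad
f\Phi^{-p-j}\cF_{k^1}\cdots\cF_{k^j}\subset\sigma^{-1}\cF_{k^1+\dots+k^j}.
\]
By \eqref{AL} and Lemma \ref{lL}(ii), with $\lambda=k_2-k_0$ and $q=\alpha+2k_0$, the operator $\cA$ maps $\cF_k$ onto $\sigma^{-1}\cF_k$. Starting from $F_0=\Phi$, we can therefore choose $F_k\in\cF_k$, by induction on $|k|$, such that
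\begin{equation}\label{rec}
\cA F_k=\sum_{i:\,k_i\ge1}\cD_iF_{k-\mathbf 1_i}
-\sum_{j\ge2}\binom{-p}{j}f\Phi^{-p-j}\sum_{\substack{k^1+\dots+k^j=k\\ k^1,\dots,k^j\ne0}}F_{k^1}\cdots F_{k^j}.
\end{equation}

The second correction replaces the coefficient $\rho^N$ of the unstable mode by the caloric polynomial
\[
H(z,t)=\sum_{j\ge0}\frac{t^j}{j!}\Delta_z^j|z|^N .
\]
Fix an integer $J\ge2m(N+1)/\kappa$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The approximate solution is
\begin{equation}\label{defP}
\cP=U^\sharp+\chi(\zeta)(\cC_1+\cC_2),\qquad
\cC_1=\sum_{1\le|k|<J}F_k,\qquad \cC_2=(H-\rho^N)\,\psi(x,\tau).
\end{equation}
It is smooth up to $t=0$, except at $(X,t)=(0,0)$.

\section{Linearization and bootstrap definition}\label{s3}

Write $u=\cP+\ve$. With $V=-g'(U^\sharp)$ and $\cH=\partial_t-\Delta-V$, the perturbation solves
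\begin{equation}\label{lin}
\cH\ve=-\cN(\cP)-\big[g(\cP+\ve)-g(\cP)+V\ve\big].
\end{equation}
Note that $0\le V\lesssim R^{-2}\le S^{-1}$. We measure $\ve$ against the lift of the following supersolution.

\begin{lemma}\label{lZ}
For each $\iota>0$ there are smooth positive functions $\Theta(\tau)$ and $Z(x,\tau)$ with the following properties. We have $\Theta=\sigma^{-\mu-\iota}$ for $\tau\le-3$ and $\Theta=c\tau^\iota$ for $\tau\ge3$. The function $Z$ is comparable to $\Theta r^\alpha$, has size $\Theta r^\alpha$, and satisfies
\[
Z_\tau-\Delta_xZ+g'(U)Z\ge\frac{\iota}{2(1+|\tau|)}\,Z\qquad\text{on }\R^d\times\R .
\]
\end{lemma}

\begin{proof}
Let $\mathcal M=\partial_\tau-\Delta_x+g'(U)$. We have $LW=(p+1)fW^{-p}$, which is $o(W)$ at infinity. Since $\phi>0$, a small constant $e>0$ satisfies
\[
L(\phi+eW)\le(\mu+\tfrac\iota2)(\phi+eW).
\]
Put $\Psi_-=\sigma^{\alpha/2}(\phi+eW)(y)=\sigma^\mu\psi+e\Phi$. From $U\ge\Phi$ and \eqref{AL} we get
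\[
\mathcal M\Psi_-\ge\cA\Psi_-\ge-(\mu+\tfrac\iota2)\,\Psi_-/\sigma\qquad\text{for }\tau<0 .
\]
Put $\Psi_+=U-\underline U$. By convexity,
\[
\mathcal M\Psi_+\ge g(\underline U)-g(U)+g'(U)(U-\underline U)\ge0\qquad\text{for }\tau\ge1 .
\]
Use a partition of unity in $\tau$ to build $\Psi$, equal to $\Psi_-$ for $\tau\le-2$, to $U$ for $|\tau|\le1$, and to $\Psi_+$ for $\tau\ge2$. By Proposition \ref{pU}, $\Psi$ is comparable to $r^\alpha$ and has size $r^\alpha$. Hence $\mathcal M\Psi\ge-\beta(\tau)\Psi$, where $\beta=(\mu+\frac\iota2)/\sigma$ for $\tau<-2$, $\beta$ is a constant for $|\tau|\le2$, and $\beta=0$ for $\tau>2$.

Choose $\Theta$ of the stated form with $\Theta'/\Theta\ge\beta+\frac{\iota}{2(1+|\tau|)}$, and set $Z=\Theta\Psi$.
\end{proof}

Introduce the self-similar variables $Y=(y,y')=X/\sqrt{|t|}$ and $s=-\log|t|$, and the operator
\[
\cL=\Delta_Y-\tfrac12Y\cdot\nabla_Y+\tfrac\alpha2+pf(y)W(y)^{-p-1}.
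\]
It is self-adjoint on $L^2_*(\R^n)$, bounded above, and has compact resolvent. Fix $\iota\in(0,\delta/b]$ such that $-\gamma$ is not an eigenvalue of $\cL$, where
\[
\gamma=\delta+(\mu+\iota)\big(\tfrac b2-1\big).
\]
The barrier is
\begin{equation}\label{defB}
B=\rho^{2\delta}Z^\sharp .
\end{equation}
Let $e_1,\dots,e_I$ be an orthonormal family of eigenfunctions spanning the eigenspaces of $\cL$ with eigenvalues $\lambda_j>-\gamma$. Choose $\tilde e_j\in C_c^\infty(\R^n)$ with $\langle\tilde e_i,e_j\rangle_{L^2_*}=\delta_{ij}$.

Four constants remain to be chosen, in this order: $K$ large, then $r_0$, $A$ and $T$ small. We require that the $\tilde e_j$ are supported in $\{|Y|\le K\}$ and that $K\sqrt T\le r_0/4$. Let $\chi_1(X)$ be a cutoff equal to $1$ for $|X|\le r_0/2$ and supported in $\{|X|<r_0\}$. Set
\[
\veh(Y,s)=|t|^{-\alpha/2}\chi_1(X)\,\ve(X,t),\qquad
\mathbf q(s)=e^{\gamma s}\big(\langle\veh(s),e_j\rangle_{L^2_*}\big)_{1\le j\le I}.
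\]

\begin{definition}[Bootstrap regime]
We write $\ve(t)\in\cS(t)$ if
\begin{align}
|\ve(X,t)|&\le B(X,t)\quad\text{for }|X|\le r_0,\label{b1}\\
|\mathbf q(s)|&\le A.\label{b2}
\end{align}
\end{definition}

\subsection{Existence of Solutions in the Bootstrap Regime}
Let $\chi_2(X)$ be a cutoff equal to $1$ for $|X|\le2r_0$ and supported in $\{|X|<3r_0\}$. For $\mathbf c\in\R^I$ with $|\mathbf c|\le1$, we take the initial data
\begin{equation}\label{data}
u(X,-T)=\chi_2\,\cP(X,-T)+1-\chi_2+A\,T^{\frac\alpha2+\gamma}\sum_j\mathbf c_j\,\tilde e_j\big(X/\sqrt T\big).
\end{equation}
With $s_0=-\log T$, we then have $\mathbf q(s_0)=A\mathbf c$.

\begin{proposition}[Reduction to finite dimensions]\label{red}
The constants $K,r_0,A,T$ and a number $c_0>0$ can be chosen so that the following holds for every $|\mathbf c|\le1$. The data \eqref{data} take values in $(0,1]$, and $\ve(-T)\in\cS(-T)$. If the solution exists and $\ve(t)\in\cS(t)$ on $[-T,t_1]$, where $t_1<0$, then on this interval:

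\noindent(i) $|\ve|\le B/2$ and $u\ge\cP/2>0$ for $|X|\le r_0$, and $u\ge c_0$ for $|X|\ge r_0$;

\noindent(ii) $\frac d{ds}|\mathbf q|^2>0$ whenever $|\mathbf q|=A$.
\end{proposition}

We prove this in Section \ref{s5}. First we derive its consequences.

\begin{theorem}\label{trap}
For some $|\mathbf c|\le1$, the solution with data \eqref{data} exists and satisfies $\ve(t)\in\cS(t)$ for all $t\in[-T,0)$.
\end{theorem}

\begin{proof}
Suppose not. For each $\mathbf c$, let $t(\mathbf c)<0$ be the supremum of the times up to which the solution exists and stays in $\cS$. By Proposition \ref{red}(i), $u$ is bounded away from zero up to $t(\mathbf c)$. So it continues beyond this time and depends continuously on $\mathbf c$. The bound \eqref{b1} is strict at $t(\mathbf c)$, and therefore $|\mathbf q|=A$ at that time.

By Proposition \ref{red}(ii), $t(\mathbf c)$ is continuous in $\mathbf c$ and equals $-T$ when $|\mathbf c|=1$. The value of $\mathbf q/A$ at the exit time is then a retraction of the closed unit ball onto its boundary. No such retraction exists.
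\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solution given by Theorem \ref{trap}. By \eqref{PU} and \eqref{Bsize} below,
\[
|u-U^\sharp|\lesssim\rho^\delta R^\alpha\asymp\rho^\delta U^\sharp\qquad\text{for }|X|\le r_0 .
\]
This is (i). Moreover $u\ge\cP/2\gtrsim R^\alpha\ge|X|^{\alpha b/2}$ for $|X|\le r_0$, and $u\ge c_0$ elsewhere. So no point other than the origin is a quenching point.

For bounded $Y$, we have $\tau/t\to1$ and $\zeta\to\infty$ as $t\to0$. Proposition \ref{pU}(ii) gives $U^\sharp=(1+O(\zeta^{-\mu}))\Phi(x,\tau)$. Hence
\begin{equation}\label{inner}
|t|^{-\alpha/2}U^\sharp\to W(y)\quad\text{locally uniformly in }Y .
\end{equation}
This proves (iii) and shows that $u$ quenches at the origin.

For (ii), let $\ell_0=|t|^{b/2m}$. Since $b>m$, we have $\ell_0^2=o(|t|)$. At points where $|x|^2+|\tau|\lesssim\ell_0^2$ we get $|z|^m\sim|t|$, hence $\rho\sim|t|^{1/m}$ and $\ell\sim\ell_0$. By (i), at such points
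\begin{equation}\label{front}
u=(1+o(1))\,\ell_0^\alpha\,U(x/\ell_0,\tau/\ell_0^2).
\end{equation}
The minimum of $U$ is attained, and we can choose $X$ so that $(x/\ell_0,\tau/\ell_0^2)$ is a minimum point. This gives the upper bound in (ii). At a minimum point of $u(\cdot,t)$ it follows that $R^\alpha\lesssim u\lesssim\ell_0^\alpha$. So \eqref{front} applies there, and gives the lower bound.

Away from the origin, $u$ is bounded above and below, so $u^*$ exists by parabolic regularity. By (i),
\[
u^*=(1+O(|X|^\delta))\,U_\ell(x,|z|^m),\qquad \ell^2=|X|^b=o(|x|^2+|z|^m).
\]
Rescaling to $|x|^2+|z|^m=1$ and using Proposition \ref{pU}(iv), we obtain (iv).
\end{proof}

\section{Estimates for the Generated Error and the Barrier}\label{s4}

The estimates in this section concern only the explicit functions $\cP$ and $B$. They hold for small $\rho$, with constants independent of $K,r_0,A,T$. Put
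\[
\zeta_*=\max\{1,\zeta\},\qquad \eta=\rho^{\kappa/2}+S^{1/2}/\rho\lesssim1 .
\]
We have $S\lesssim\rho^b\zeta$ when $\zeta\ge1$, and $S\lesssim\rho^m$ when $\zeta\le1$. In all cases $S\le|t|+2\rho^m$. Since $b>m\ge4$, it follows that
\begin{equation}\label{eta}
\eta\lesssim\rho^{4\delta}\zeta_*^{1/2},\qquad \eta\lesssim\rho^{4\delta}+|t|^{1/2}/\rho .
\end{equation}
For functions of $(X,t)$ we write $F=\cO(w)$ if
\[
|F|+S^{1/2}|\nabla F|+S\big(|\nabla^2F|+|F_t|\big)\lesssim w .
\]

\subsection{Properties of lifts}

\begin{lemma}\label{lift}
Suppose that $F$ has size $w$ on some set. At all points where $(x/\ell,\tau/\ell^2)$ lies in this set, $F^\sharp=\cO(w^\sharp)$ and
\[
\big|(\partial_t-\Delta)F^\sharp-(\partial_\tau-\Delta_x)F_\ell\big|\lesssim\eta\,w^\sharp/S .
\]
Here $\ell$ is held fixed when $F_\ell$ is differentiated.
\end{lemma}

\begin{proof}
We have $\ell\partial_\ell F_\ell=(\alpha F-x\cdot\nabla F-2\tau F_\tau)_\ell$, and the function in parentheses again has size $w$. Therefore
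\[
|\partial_x^i\partial_\tau^j(\ell\partial_\ell)^kF_\ell|\lesssim w^\sharp S^{-|i|/2-j}.
\]
Next, $\tau_t=1$ and $\tau$ does not depend on $x$. Since $\rho^{m-1}=\rho^{\kappa/2}\ell$,
\begin{equation}\label{dtau}
|\nabla\tau|\lesssim\rho^{m-1}\le\rho^{\kappa/2}S^{1/2},\qquad |\nabla^2\tau|\lesssim\rho^{m-2}\le\rho^\kappa .
\end{equation}
Also
\begin{equation}\label{dl}
|\nabla\log\ell|\lesssim\rho^{-1}\le\eta S^{-1/2},\qquad
|\nabla^2\log\ell|+|\partial_t\log\ell|\lesssim\rho^{-2}\lesssim\eta S^{-1}.
\end{equation}
Now apply the chain rule. Every term of $(\partial_t-\Delta)F^\sharp$ other than $(\partial_\tau-\Delta_x)F_\ell$ contains at least one of the factors in \eqref{dtau} or \eqref{dl}.
\end{proof}

The same computation gives $\chi(\zeta)=\cO(1)$.

\subsection{The generated error}

\begin{lemma}\label{lC}
In the region $\zeta\ge1$ we have
\[
\cC_1=\cO(\rho^{4\delta}R^\alpha),\qquad
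|\cN(\Phi+\cC_1)|\lesssim\rho\,\zeta^{-\mu}R^\alpha/S,\qquad
|\cC_2|\lesssim\min\{\zeta^{-\mu},\rho^2\}\,R^\alpha .
\]
In the region $1\le\zeta\le2$ we also have $\cC_2=\cO(\rho R^\alpha)$.
\end{lemma}

\begin{proof}
In this region $S\asymp\sigma$ and $\rho^b\le\sigma\le\rho^2$. So $|\log\sigma|\lesssim|\log\rho|$ and $\langle y\rangle\asymp R/\sqrt\sigma\lesssim\rho^{-b}$, where $y=x/\sqrt\sigma$. For $F\in\cF_k$ and any $e>0$, it follows that
\[
|F|\lesssim\rho^{\deg k-e}\,\sigma^{-k_2}R^{\alpha+2k_0}
\lesssim\rho^{(m-2)k_1+\kappa k_2-e}R^\alpha\le\rho^{\kappa(k_1+k_2)-e}R^\alpha .
\]
A derivative in $x$, in $\tau$, or in the argument of $Q$ costs a factor $\sigma^{-1/2}$, $\sigma^{-1}$ or $\rho^{-1}$, respectively. By \eqref{dtau}, the bound therefore holds in the sense of $\cO$.

If $k\ne0$ and $\deg k\ge0$, then $k_0\le(m-1)(k_1+k_2)$, and so $k_1+k_2\ge\max\{1,|k|/m\}$. Hence
\begin{equation}\label{Fk}
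F=\cO\big(\rho^{\frac\kappa2\max\{1,|k|/m\}}R^\alpha\big)\qquad\text{for }F\in\cF_k,\ k\ne0 .
\end{equation}
This gives the bound on $\cC_1$.

Expand $g(\Phi+\cC_1)$ by Taylor's formula up to order $J-1$. By \eqref{rec}, all terms of $\cN(\Phi+\cC_1)$ with index $|k|<J$ cancel. What remains is a finite sum of elements of $\sigma^{-1}\cF_k$ with $|k|\ge J$, and a remainder $O(R^{\alpha-2}|\cC_1/\Phi|^J)$. By \eqref{Fk} and the choice of $J$, both are $O(\rho^{N+1}R^\alpha/S)$. Finally, $\rho^N\le\rho^N\sigma^{-\mu}=\zeta^{-\mu}$.

Write $\cC_2=(H\rho^{-N}-1)\psi^\sharp$. By Proposition \ref{pU}(ii) and Lemma \ref{lift}, $\psi^\sharp=\cO(\sigma\zeta^{-\mu}R^{\alpha-2})$. Since $|t|=\sigma+|z|^m$,
\[
|H\rho^{-N}-1|\lesssim\frac{|x|^2+|t|}{\rho^2}\le\frac{R^2+\rho^m}{\rho^2}.
\]
Therefore
\[
|\cC_2|\lesssim\frac{\sigma+\rho^m}{\rho^2}\,\zeta^{-\mu}R^\alpha\lesssim\min\{1,\rho^2\zeta\}\,\zeta^{-\mu}R^\alpha .
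\]
As $\mu>1$, this implies the stated bound. The factor $H\rho^{-N}$ is parabolically homogeneous of degree zero. Each derivative falling on it gains at least $S^{1/2}/\rho$, which is $O(\rho)$ for $1\le\zeta\le2$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{pE}
We have
\begin{align}
|\cP-U^\sharp|&\lesssim\rho^{4\delta}R^\alpha,\label{PU}\\
|\cN(\cP)|&\lesssim\rho^{4\delta}\zeta_*^{-\mu}R^\alpha/S.\label{NP}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{PU} is contained in Lemma \ref{lC}. Below we use that $|g^{(j)}(u)|\lesssim R^{\alpha(1-j)}/S$ whenever $u\gtrsim R^\alpha$.

\emph{The region $\zeta\le2$.} Since $\cN_0(U_\ell)=0$, Lemma \ref{lift} and \eqref{eta} give $|\cN(U^\sharp)|\lesssim\rho^{4\delta}R^\alpha/S$. By Lemma \ref{lC}, $\cP-U^\sharp=\cO(\rho^{4\delta}R^\alpha)$. Together these give \eqref{NP}.

\emph{The region $\zeta\ge2$.} Here $\cP=\Phi+\cC_1+H\psi+\cR^\sharp$. We write $\equiv$ for equality up to $O(\rho^{4\delta}\zeta^{-\mu}R^\alpha/S)$. Since $H$ is caloric and $\cA\psi=0$,
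\[
(\partial_t-\Delta)(H\psi)=V_0H\psi-(2\nabla H\cdot\nabla P+H\Delta P)\psi_\tau-H|\nabla P|^2\psi_{\tau\tau}\equiv V_0H\psi .
\]
We used \eqref{dtau}, $|H|+\rho|\nabla H|\lesssim\rho^N$ and $\rho^N|\partial_\tau^j\psi|\lesssim\zeta^{-\mu}R^\alpha S^{-j}$.

By \eqref{eta}, $\eta\zeta^{-2\mu}\lesssim\rho^{4\delta}\zeta^{-\mu}$. So Lemma \ref{lift} gives
\[
(\partial_t-\Delta)\cR^\sharp\equiv g(\Phi)-g(U^\sharp)-V_0\rho^N\psi .
\]
By Lemma \ref{lC}, $(\partial_t-\Delta)(\Phi+\cC_1)\equiv-g(\Phi+\cC_1)$. Adding the three relations, and writing $\Gamma^\sharp=U^\sharp-\Phi$, we obtain
\begin{align*}
\cN(\cP)\equiv{}&\big[g(\Phi+\Gamma^\sharp+\cC_1)-g(\Phi+\Gamma^\sharp)-g(\Phi+\cC_1)+g(\Phi)\big]\\
&+\big[g(\cP)-g(\cP-\cC_2)-g'(\Phi)\cC_2\big].
\end{align*}
The two brackets are bounded by a constant times
\[
R^{-\alpha}S^{-1}\Big(\Gamma^\sharp|\cC_1|+|\cC_2|\big(\Gamma^\sharp+|\cC_1|+|\cC_2|\big)\Big).
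\]
We have $\Gamma^\sharp+|\cC_2|\lesssim\zeta^{-\mu}R^\alpha$ and $|\cC_1|+|\cC_2|\lesssim\rho^{4\delta}R^\alpha$. Hence $\cN(\cP)\equiv0$.
\end{proof}

\subsection{The barrier}

\begin{proposition}\label{pB}
(i) We have
\begin{equation}\label{Bsize}
\rho^{3\delta}\zeta_*^{-\mu}R^\alpha\lesssim B\lesssim\rho^\delta R^\alpha .
\end{equation}
(ii) $\cH B\ge(\frac\iota2-C\eta)B/S$.

\noindent(iii) If $\ve$ solves \eqref{lin}, then $|\cH\ve|\lesssim\rho^\delta B/S$ at every point where $|\ve|\le B$.

\noindent(iv) There is $M$ such that $B\lesssim|t|^{\frac\alpha2+\gamma}\langle Y\rangle^M$ and $|t|/S\lesssim\langle Y\rangle^M$. For each $K$ there is $c_K>0$ such that $B\ge c_K|t|^{\frac\alpha2+\gamma}$ for $|Y|\le K$ and $|t|$ small.
\end{proposition}

\begin{proof}
(i) We have $B\asymp\rho^{2\delta}\Theta(-\zeta)R^\alpha$ and $(1+|\zeta|)^\iota\lesssim\rho^{-b\iota}\le\rho^{-\delta}$.

(ii) Since $\ell^2(1+|\zeta|)=S$, Lemmas \ref{lZ} and \ref{lift} give $\cH Z^\sharp\ge(\frac\iota2-C\eta)Z^\sharp/S$. The derivatives of $\rho^{2\delta}$ contribute $O(\rho^{-2}+\rho^{-1}S^{-1/2})B$, which is $O(\eta B/S)$.

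(iii) By \eqref{NP} and \eqref{Bsize}, $|\cN(\cP)|\lesssim\rho^\delta B/S$. Both $\cP$ and $\cP+\ve$ differ from $U^\sharp$ by $O(\rho^\delta R^\alpha)$. So the bracket in \eqref{lin} is $O(\rho^\delta|\ve|/S)$.

(iv) Note that $\rho=|t|^{1/2}\langle Y\rangle$. Suppose first that $|z|^m\le|t|/2$. Then $\sigma\asymp|t|$ and $B\lesssim\rho^{2\delta+\alpha}(\rho^b/|t|)^{\mu+\iota}$, which gives the upper bounds. For $|Y|\le K$ and $|t|$ small, we are in this case, with $\zeta\ge3$ and $R^2\gtrsim|t|$. This gives the lower bound.

If $|z|^m>|t|/2$, then $|Y|\gtrsim|t|^{-1/4}$. The upper bounds then follow from $B\lesssim1$ and $S\ge|t|^{b/2}$.
\end{proof}

\section{Control of the Solution in the Bootstrap Regime}\label{s5}

We now prove Proposition \ref{red}. By \eqref{eta}, \eqref{PU} and Proposition \ref{pB}, we can fix $K$ large and then $r_0$ small so that, for $\rho\le4r_0$,
\begin{gather}
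0<2B\le\cP\le\tfrac12,\label{c1}\\
\cH B\ge\tfrac\iota4B/S\quad\text{if }|Y|\ge K,\qquad\qquad
|\cH\ve|\le\tfrac\iota8B/S\quad\text{if }|\ve|\le B.\label{c2}
\end{gather}
From here on, constants may depend on $K$ and $r_0$, but not on $A$, $T$, $\mathbf c$ or $t_1$.

In $\{|X|\le2r_0\}$, the initial perturbation is supported in $\{|Y|\le K\}$ and is $O(AT^{\alpha/2+\gamma})$. By Proposition \ref{pB}(iv), it is at most $B/2$ when $A$ and $T$ are small. Hence $\ve(-T)\in\cS(-T)$, and by \eqref{c1} the data take values in $(0,1]$. The maximum principle gives $u\le1$.

Assume from now on that $\ve(t)\in\cS(t)$ on $[-T,t_1]$.

\subsection{Control of the outer region}
By \eqref{c1}, $u\ge\cP/2$ for $|X|\le r_0$. So there is $c_0>0$ such that $u\ge2c_0$ on the parabolic boundary of $\{r_0<|X|<1\}\times(-T,t_1]$. Since $f\le1$, comparison with $2c_0-c_0^{-p}(t+T)$ gives $u\ge c_0$ in this region for $T$ small.

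In the annulus $r_0/4\le|X|\le2r_0$ we therefore have $|\ve|+|\ve_t-\Delta\ve|\le C$ and $\ve(\cdot,-T)=0$. Extend $\ve$ by zero to earlier times. Interior estimates give
\begin{equation}\label{ann}
|\ve|+|\nabla\ve|\le C\qquad\text{for }r_0/2\le|X|\le r_0 .
\end{equation}
Let $|X_0|=r_0$. In the ball $|X-X_0|\le r_0/2$, compare $\pm\ve$ with $C'\big(|X-X_0|^2+(2n+1)(t+T)\big)$. This gives $|\ve(X_0,t)|\le CT$. By \eqref{Bsize}, $B$ is bounded below on $\{|X|=r_0\}$ independently of $T$. Thus, for $T$ small,
\begin{equation}\label{out}
|\ve|\le B/2\qquad\text{on }\{|X|=r_0\}.
\end{equation}

\subsection{Control of the perturbation in compact sets}
The rescaled perturbation solves $\partial_s\veh=\cL\veh+G$ on $\R^n$, where
\[
G=|t|^{1-\frac\alpha2}\Big[\chi_1\cH\ve+\chi_1\big(V-V_0(x,t)\big)\ve-2\nabla\chi_1\cdot\nabla\ve-\ve\Delta\chi_1\Big].
\]
By Proposition \ref{pB}(iii), (iv) and \eqref{ann},
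\[
e^{\gamma s}|G|\lesssim\chi_1\Big(\rho^\delta\frac{|t|}S+|t|\,|V-V_0(x,t)|\Big)\langle Y\rangle^M
+e^{(\gamma+\frac\alpha2)s}\,\mathbf 1_{\{|Y|\ge r_0e^{s/2}/2\}} .
\]
The right-hand side does not depend on the solution or on $T$. It is bounded by a fixed polynomial in $|Y|$, because $|t|V\lesssim|t|/S$. By \eqref{inner}, it tends to zero locally uniformly as $s\to\infty$. Dominated convergence gives
\begin{equation}\label{G}
\|G(s)\|_{L^2_*}+\|G(s)\|_{L^\infty(|Y|\le2K)}\le o(1)\,e^{-\gamma s},
\end{equation}
where $o(1)\to0$ as $T\to0$, uniformly in $s$, $\mathbf c$ and $t_1$.

The components of $\mathbf q$ satisfy $\mathbf q_j'=(\lambda_j+\gamma)\mathbf q_j+o(1)$, with $\lambda_j+\gamma>0$. When $|\mathbf q|=A$, this gives
\[
\tfrac12\tfrac d{ds}|\mathbf q|^2\ge cA^2-o(1)A>0
\]
for $T$ small, depending on $A$. This is Proposition \ref{red}(ii).

Let $\veh_-$ be the part of $\veh$ orthogonal to $e_1,\dots,e_I$. On this subspace $\cL\le-\gamma'$ for some $\gamma'>\gamma$. Since $\|\veh(s_0)\|_{L^2_*}\le CAe^{-\gamma s_0}$, Duhamel's formula and \eqref{G} give
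\[
\|\veh_-(s)\|_{L^2_*}\le(CA+o(1))e^{-\gamma s}.
\]
With \eqref{b2}, we get $\|\veh(s)\|_{L^2_*}\le CAe^{-\gamma s}$ for $T$ small. Apply Lemma \ref{reg}(c) on the time interval $[\max\{s_0,s-1\},s]$. This yields $|\veh|\le CAe^{-\gamma s}$ for $|Y|\le K$, that is, $|\ve|\le CA|t|^{\alpha/2+\gamma}$.

We now fix $A$ so small that $CA\le c_K/2$, and then we fix $T$. By Proposition \ref{pB}(iv),
\begin{equation}\label{in}
|\ve|\le B/2\qquad\text{for }|X|\le K\sqrt{|t|}.
\end{equation}

\subsection{Control of the intermediate region}
Consider the region $\{K\sqrt{|t|}<|X|<r_0,\ -T<t\le t_1\}$. By \eqref{c2},
\[
\cH\big(\tfrac12B\pm\ve\big)\ge0
\]
there. The potential $V$ is bounded in this region, because $t_1<0$. By \eqref{out}, \eqref{in} and the choice of data, $\frac12B\pm\ve\ge0$ on its parabolic boundary. The maximum principle gives $|\ve|\le B/2$.

This completes the proof of Proposition \ref{red}, and hence of Theorems \ref{main} and \ref{rough}. \qed

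\appendix
\section{Parabolic regularity}

We use the following standard interior estimates. Parts (a) and (b) are the $W^{2,1}_q$ and Schauder estimates, iterated after rescaling to a unit cylinder. Part (c) is the local boundedness estimate. See \cite{Lieb}.

\begin{lemma}\label{reg}
Let $\varrho>0$ and $Q=\{|x-x_0|<\varrho/4,\ \tau_0-\varrho^2/16<\tau\le\tau_0\}$. For a number $w$, write $[F]\lesssim w$ if $|\partial_x^i\partial_\tau^jF|\le C_{ij}\,w\,\varrho^{-|i|-2j}$ for all $i,j$.

\noindent(a) If $|x_0|\le\varrho$, $\cN_0(F)=0$ and $F\asymp\varrho^\alpha$ in $Q$, then $[F]\lesssim\varrho^\alpha$ at $(x_0,\tau_0)$.

\noindent(b) Suppose that $F_\tau-\Delta F=cF+h$ in $Q$, with $|F|\lesssim w$, $[c]\lesssim\varrho^{-2}$ and $[h]\lesssim w\varrho^{-2}$ in $Q$. Then $[F]\lesssim w$ at $(x_0,\tau_0)$.

\noindent(c) Suppose that $F_s=\cL F+G$ for $|Y|\le2K$ and $s_1\le s\le s_2$, where $s_2-s_1\le1$. Then
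\[
\sup_{|Y|\le K}|F(s_2)|\le C_K\Big(\sup_{s_1\le s\le s_2}\big(\|F(s)\|_{L^2}+\|G(s)\|_{L^\infty}\big)+\|F(s_1)\|_{L^\infty}\Big),
\]
with norms taken over $\{|Y|\le2K\}$. The last term can be omitted if $s_2-s_1=1$.
\end{lemma}

When $\varrho$ is the value at $(x_0,\tau_0)$ of $r$, or of $(|x|^2+|\tau|)^{1/2}$, that function stays between $\varrho/2$ and $3\varrho/2$ on $Q$. This is how the hypotheses of (a) and (b) are checked in Section \ref{s2}.

\begin{thebibliography}{99}
\bibitem{AV} S. B. Angenent, J. J. L. Vel\'azquez, Degenerate neckpinches in mean curvature flow, \emph{J. Reine Angew. Math.} 482 (1997).
\bibitem{BK} J. Bricmont, A. Kupiainen, Universality in blow-up for nonlinear heat equations, \emph{Nonlinearity} 7 (1994).
\bibitem{CMR} C. Collot, F. Merle, P. Rapha\"el, Strongly anisotropic type II blow up at an isolated point, \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem{dPMW} M. del Pino, M. Musso, J. Wei, Geometry driven type II higher dimensional blow-up for the critical heat equation, arXiv:1710.11461.
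\bibitem{dPMWZ} M. del Pino, M. Musso, J. Wei, Y. Zhou, Collapsing-tube type II blow-up for the energy-supercritical heat equation, arXiv:2607.16733.
\bibitem{DZ} G. K. Duong, H. Zaag, Profile of a touch-down solution to a nonlocal MEMS model, \emph{Math. Models Methods Appl. Sci.} 29 (2019).
\bibitem{EGG} P. Esposito, N. Ghoussoub, Y. Guo, \emph{Mathematical Analysis of Partial Differential Equations Modeling Electrostatic MEMS}, Amer. Math. Soc., 2010.
\bibitem{FH} M. Fila, J. Hulshof, A note on the quenching rate, \emph{Proc. Amer. Math. Soc.} 112 (1991).
\bibitem{FK} M. Fila, B. Kawohl, Asymptotic analysis of quenching problems, \emph{Rocky Mountain J. Math.} 22 (1992).
\bibitem{FY} M. Fila, E. Yanagida, Homoclinic and heteroclinic orbits for a semilinear parabolic equation, \emph{Tohoku Math. J.} 63 (2011).
\bibitem{FG} S. Filippas, J.-S. Guo, Quenching profiles for one-dimensional semilinear heat equations, \emph{Quart. Appl. Math.} 51 (1993).
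\bibitem{GV} V. A. Galaktionov, J. L. V\'azquez, Continuation of blowup solutions of nonlinear heat equations in several space dimensions, \emph{Comm. Pure Appl. Math.} 50 (1997).
\bibitem{GS} J.-S. Guo, Ph. Souplet, No touchdown at zero points of the permittivity profile for the MEMS problem, arXiv:1405.6794.
\bibitem{GPW} Y. Guo, Z. Pan, M. J. Ward, Touchdown and pull-in voltage behavior of a MEMS device with varying dielectric properties, \emph{SIAM J. Appl. Math.} 66 (2005).
\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, \emph{C. R. Acad. Sci. Paris} 319 (1994).
\bibitem{Lepin} L. A. Lepin, Self-similar solutions of a semilinear heat equation, \emph{Mat. Model.} 2 (1990).
\bibitem{LN} H.-L. Liao, V. T. Nguyen, Nonradial quenching profile for a MEMS model, arXiv:2510.15246.
\bibitem{Lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
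\bibitem{MM} H. Matano, F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{MRS} F. Merle, P. Rapha\"el, J. Szeftel, On strongly anisotropic type I blow up, arXiv:1709.04939.
\bibitem{MZ1} F. Merle, H. Zaag, Reconnection of vortex with the boundary and finite time quenching, \emph{Nonlinearity} 10 (1997).
\bibitem{MZ2} F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} 86 (1997).
\bibitem{MZ3} F. Merle, H. Zaag, On degenerate blow-up profiles for the subcritical semilinear heat equation, arXiv:2205.06795.
\bibitem{Troy} W. C. Troy, The existence of bounded solutions of a semilinear heat equation, \emph{SIAM J. Math. Anal.} 18 (1987).
\bibitem{WY} K. Wang, G. Yi, Blow up analysis for a parabolic MEMS problem, I: H\"older estimate, arXiv:2404.03223.
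\end{thebibliography}

\end{document}
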